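# Order preservation for stochastic functional differential equations with jumps: an exact criterion without a modulus of continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize order preservation for multidimensional stochastic equations with memory and jumps. The coefficients may be random, measurable in time and merely continuous in the path. The jumps may have infinite variation. We give a pointwise condition that is equivalent to the existence of ordered weak solutions. It is equivalent to order preservation as soon as one of the two equations is pathwise unique. Under a Yamada–Watanabe condition on the noise alone, we also construct strong minimal and maximal solutions of cooperative equations, so that uniqueness in law implies pathwise uniqueness and order preservation.

## 1. Known results and what is new

For equations with delay, jumps and random coefficients, the best criterion I know is that of Huang and Wang [HW]. They treat uncompensated jumps and impose an Osgood modulus on all coefficients of both equations. They prove that three pointwise conditions suffice for order preservation. Their converse needs continuity in time, and continuity of the drift and jump coefficients under *pointwise* convergence of segments. This excludes even the drift $\int_{-1}^0\xi(\theta)d\theta$.

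The other closest results are the following.

* Peng and Zhu [PZ] and Zhu [Z] give necessary and sufficient conditions without delay, for deterministic, time-continuous Lipschitz coefficients and finite jump intensity.
* Geiß and Manthey [GM] and Assing and Manthey [AM] give sufficient conditions for quasi-monotone systems without delay or jumps, with a Yamada–Watanabe diffusion coefficient. For delay equations see [BY, CS].
* Barczy, Li and Pap [BLP1] and Jiao and Kolliopoulos [JK] prove comparison for certain systems with Hölder noise coefficients and compensated jumps. Their drifts are Lipschitz and there is no delay.
* The successors [HLW, YY] of [HW] treat law dependence, neutral terms and $G$-Brownian motion, which are not considered here. They have no jumps and require joint continuity for necessity.
* For autonomous Markov equations, boundary conditions such as (K3) below appear in invariance theory [T, AJ]. In that case weak invariance can be derived from the positive maximum principle, as in [AJ].

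This paper proves three things.

1. **Theorem 1** is a necessary and sufficient criterion with memory, random coefficients and infinite-variation jumps. It needs no modulus of continuity for any coefficient and no continuity in time.
2. **Theorem 2** gives strong extremal solutions, and a comparison theorem with no uniqueness assumption. It shows that uniqueness in law implies pathwise uniqueness for cooperative systems with memory and jumps. Results of this type are known in dimension one [LG, XZZ].
3. **Corollary 3** characterizes order preservation for the whole class of [HW], with no additional continuity assumption.

## 2. Setting and results

### The equations

Fix $T>0$, and let $I=[-r_0,T]$ or $I=(-\infty,T]$. Let $D$ be the space of bounded càdlàg paths $I\to\mathbb R^d$, ordered pointwise and coordinatewise. With the σ-field generated by evaluations, it is a standard Borel space. Put
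$$\|x\|_t=\sup_{r\le t}|x(r)|,\qquad \|x\|_{t-}=\sup_{r<t}|x(r)|.$$

Let $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfy the usual conditions. It carries an $m$-dimensional $(\mathcal F_t)$-Brownian motion $B$ and an $(\mathcal F_t)$-Poisson random measure $N$ with intensity $dt\,\nu(dz)$. Here $\nu$ is σ-finite on a countably generated space $E$. Countable generation is no restriction, since a jointly measurable coefficient involves only countably many sets.

Let $H=\mathbb R^m\oplus L^2(\nu)$ and $\tilde N=N-dt\,\nu$. For $G=(\Sigma,\Gamma)$ write
$$G\,dW=\Sigma\,dB+\int_E\Gamma(z)\tilde N(dt,dz).$$
We compare the equations
$$dX=b(t,X)dt+g(t,X)dW,\qquad g=(\sigma,\gamma),\tag{$S$}$$
$$d\bar X=\bar b(t,\bar X)dt+\bar g(t,\bar X)dW,\qquad \bar g=(\bar\sigma,\bar\gamma).\tag{$\bar S$}$$

The coefficients are jointly measurable in all variables. On $(t,\omega)$ we use the progressive σ-field for drift and diffusion, and the predictable one for jumps. At time $t$ they depend on $x$ only through $(x(r))_{r<t}$. Throughout, both equations satisfy:

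**(C)** For each $(t,\omega)$, the map $x\mapsto(b,g)(t,x)\in\mathbb R^d\times H^d$ is continuous for $\|\cdot\|_{t-}$. There is a progressive process $k$ with integrable paths such that
$$|b(t,x)|\le k(t)(1+\|x\|_{t-}),\qquad \|g(t,x)\|^2\le k(t)(1+\|x\|_{t-})^2 .$$

Each equation also satisfies **at least one** of the next two conditions, which are used only to construct solutions.

**(T)** There are sets $E_l\uparrow E$ of finite measure such that, for all $t,\omega,R$,
$$\lim_{l\to\infty}\ \sup_{\|x\|_T\le R}\int_{E\setminus E_l}|\gamma(t,x,z)|^2\nu(dz)=0.$$

**(O)** There is a continuous, concave, nondecreasing $\kappa$ with $\kappa(0)=0$ and $\int_{0+}dv/\kappa(v)=\infty$ such that
$$|b(t,x)-b(t,y)|^2+\|g(t,x)-g(t,y)\|^2\le\kappa(\|x-y\|_{t-}^2).$$

Condition (T) imposes no modulus. It holds if $\nu(E)<\infty$, or if $\gamma$ has an $L^2(\nu)$ majorant on each bounded set of paths. It also holds if $\gamma$ is a continuous $L^2(\nu)$-valued function of finitely many path values. Condition (O) is included in order to cover the setting of [HW].

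### Solutions

An *extension* is a filtered probability space $\hat\Omega$, satisfying the usual conditions, with a measure-preserving map to $\Omega$. Identifying objects on $\Omega$ with their pullbacks, we require $\mathcal F_t\subset\hat{\mathcal F}_t$ and
$$\hat{\mathbb E}[U\mid\hat{\mathcal F}_t]=\mathbb E[U\mid\mathcal F_t]\qquad(U\in L^\infty(\mathcal F)).\tag{2.1}$$
Equivalently,
$$\hat{\mathbb E}[V\mid\mathcal F]\text{ is }\mathcal F_t\text{-measurable for all }V\in L^\infty(\hat{\mathcal F}_t).\tag{2.2}$$
These are the very good extensions of Jacod and Mémin [JM2]. By (2.1), $B$ and $N$ remain a Brownian motion and a Poisson measure for the larger filtration. An extension of an extension is an extension.

An *initial datum* is a pair $(s,\xi)$, where $s\in[0,T)$ and $\xi$ is an $\mathcal F_s$-measurable $D$-valued variable. A $D$-valued process $Y$ on an extension is *$s$-adapted* if $Y(t)$ is $\hat{\mathcal F}_{t\vee s}$-measurable for all $t$. A *solution from $(s,\xi)$* is an $s$-adapted process that equals $\xi$ up to time $s$ and satisfies the equation on $[s,T]$. It is *strong* if it is defined on $\Omega$ itself.

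*Pathwise uniqueness* means that any two solutions from the same datum on the same extension coincide. *Uniqueness in law* means that all solutions from the same datum have the same law. The pair $(S,\bar S)$ is *order-preserving* if $X\le\bar X$ a.s. for all solutions on a common extension from data $(s,\xi)$ and $(s,\bar\xi)$ with $\xi\le\bar\xi$.

### The criterion

For paths $x\le\bar x$, consider these conditions at $(t,\omega)$, for all $i\le d$.

* **(K1)** $x^i(t-)+\gamma^i(t,x,z)\le\bar x^i(t-)+\bar\gamma^i(t,\bar x,z)$ for $\nu$-a.e. $z$.
* **(K2)** If $x^i(t-)=\bar x^i(t-)$, then the rows $\sigma^i(t,x)$ and $\bar\sigma^i(t,\bar x)$ are equal.
* **(K3)** If $x^i(t-)=\bar x^i(t-)$, then
$$\int_E\big(\bar\gamma^i(t,\bar x,z)-\gamma^i(t,x,z)\big)\nu(dz)\le\bar b^i(t,\bar x)-b^i(t,x).$$

The integrand in (K3) is nonnegative by (K1), so its integrability is part of the condition.

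**Condition (K).** For every $s$ and all $\mathcal F_s$-measurable $D$-valued $\xi\le\bar\xi$, conditions (K1)–(K3) hold at $(\xi,\bar\xi)$ for a.e. $(t,\omega)\in(s,T]\times\Omega$.

For deterministic coefficients, (K) says that for each fixed pair $x\le\bar x$ the conditions hold for a.e. $t$. We call $(S)$ *cooperative* if the pair $(S,S)$ satisfies (K).

**Theorem 1.** *The following are equivalent.*

*(a) Condition (K) holds.*

*(b) For all $s$ and $\xi\le\bar\xi$, some extension carries solutions $X\le\bar X$ of $(S)$ and $(\bar S)$ from $(s,\xi)$ and $(s,\bar\xi)$.*

*(c) For all $s$ and $\xi\le\bar\xi$, every solution $X$ of $(S)$ from $(s,\xi)$ is dominated, on a further extension, by a solution of $(\bar S)$ from $(s,\bar\xi)$.*

*If at least one of the two equations is pathwise unique, these are also equivalent to:*

*(d) The pair $(S,\bar S)$ is order-preserving.*

*In particular, $(S,S)$ is order-preserving if and only if $(S)$ is cooperative and pathwise unique.*

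The next theorem uses a condition on the noise coefficients only.

**(YW)** There are a continuous nondecreasing $\rho$, with $\rho(v)\ge v$ and $\int_{0+}dv/\rho(v)=\infty$, and processes $k_R$ with integrable paths, such that
$$|\sigma^i(t,x)-\sigma^i(t,y)|^2\le k_R(t)\rho(v),\qquad \int_E\frac{\delta^2}{v+\delta}\,d\nu\le k_R(t)$$
for all $i$ and $\|x\|_T,\|y\|_T\le R$. Here $v=|x^i(t-)-y^i(t-)|$, $\delta=|\gamma^i(t,x,\cdot)-\gamma^i(t,y,\cdot)|$, and $0/0=0$.

The jump condition in (YW) holds in each of these cases:

* $\gamma$ is locally bounded in $L^1(\nu)$, with no modulus at all.
* $\gamma^i$ is a $\frac12$-Hölder function of $x^i(t-)$ with values in $L^2(\nu)$.
* The jumps are small $\alpha$-stable jumps, $1<\alpha<2$, and $\gamma^i=h_i(x^i(t-))z$ with $h_i$ Hölder of order $1-1/\alpha$. This is the exponent of Li and Mytnik [LM].

**Theorem 2.** *Let $(S)$ be cooperative and satisfy (T) and (YW).*

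*(i) For each $(s,\xi)$ there are strong solutions $X_{\min}$ and $X_{\max}$ such that every solution $X$ from $(s,\xi)$, on any extension, satisfies $X_{\min}\le X\le X_{\max}$.*

*(ii) If a pair $(S',S)$ satisfies (K), every solution of $(S')$ from $(s,\xi')$ with $\xi'\le\xi$ lies below $X_{\max}$. Both extremal solutions are increasing in $\xi$.*

*(iii) For $(S)$, uniqueness in law, pathwise uniqueness and order preservation are equivalent.*

## 3. Existence and compactness

This section uses the method of stable convergence [JM2, L]. We give proofs because $\gamma$ is continuous only in $L^2(\nu)$, and only for the nonseparable uniform norm.

We use the following form of Prokhorov's theorem [JM1; HL, Chapter 2].

> Let $C$ be Polish. Let $P_n$ be probabilities on $\Omega\times C$ with first marginal $\mathbb P$ and tight second marginals. Then there are a subsequence and a probability $\hat{\mathbb P}$ such that $\int\Phi\,dP_n\to\int\Phi\,d\hat{\mathbb P}$ for every bounded measurable $\Phi$ that is continuous in its second variable.

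Call such a $\Phi$ a *test function*.

Write $\|G\|_2$ for the norm of $L^2([s,T];H^d)$. Lenglart's inequality gives
$$\mathbb P\Big(\sup_t\Big|\int_s^tG\,dW\Big|\ge\varepsilon\Big)\le \delta^2/\varepsilon^2+\mathbb P(\|G\|_2\ge\delta).$$
Taking $\varepsilon^4=\delta^2=\mathbb E[1\wedge\|G\|_2]$, we obtain
$$\mathbb E\Big[1\wedge\sup_t\Big|\int_s^tG\,dW\Big|\Big]\le3\big(\mathbb E[1\wedge\|G\|_2]\big)^{1/4}.\tag{3.1}$$

Define an operator $\Pi_p$ on $L^2([s,T];H^d)$ as follows. Project onto the first $p$ vectors of an orthonormal basis of $H$, and average over each of the $2^p$ dyadic subintervals of $[s,T]$. Then delay by one subinterval, with value zero on the first. These contractions converge strongly to the identity. By (3.1),
$$\int_s^t\Pi_pG\,dW\longrightarrow\int_s^tG\,dW\quad\text{in probability}.\tag{3.2}$$
The left side is a finite sum of increments of the noise, multiplied by continuous linear functionals of $G$. Consequently, whether an $s$-adapted process $X$ is a solution depends only on the law of $(\omega,X)$.

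**Proposition A.** *For every $(s,\xi)$, equation $(S)$ has a solution. Under (O) it is strong and pathwise unique. Under (T), every sequence of solutions $X^n$ from $(s,\xi)$ has a subsequence for which there is a solution $X$ with $\mathbb E\Psi(X^n)\to\mathbb E\Psi(X)$ for all bounded, measurable, $\|\cdot\|_T$-continuous $\Psi$.*

**Proof.** Let $\theta_j=T\wedge\inf\{t\ge s:\int_s^tk\ge j/100\}$. For each $\omega$, $\theta_j=T$ for large $j$.

*Case (O).* This is Yamada's iteration [Y]. Multiply the coefficients by $1_{\{\|\xi\|_s\le j,\ t\le\theta_j\}}$, and form the Picard iterates $X^n$ from $X^0=\xi(\cdot\wedge s)$. Put $v_{n,l}(t)=\mathbb E\|X^n-X^l\|_t^2$. Then $v_{1,0}(T)<\infty$, and the inequalities of Doob and Jensen give
$$v_{n+1,l+1}(t)\le c\int_s^t\kappa(v_{n,l}(r))dr.$$
Since $\kappa$ grows at most linearly, Gronwall's lemma bounds $v_{n,0}$ uniformly in $n$. Hence $v=\limsup_{n,l}v_{n,l}$ satisfies $v(t)\le c\int_s^t\kappa(v)$, and $v=0$ by Bihari's lemma. The iterates therefore converge to a solution.

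The same estimate for two solutions, stopped when their distance exceeds 1, gives uniqueness. The localized solutions then patch together.

*Case (T).* We treat two kinds of sequence at once. In the first, the $X^n$ are given solutions and $(b_n,g_n)=(b,g)$. In the second, $X^n$ is the Euler approximation, which solves the equation with coefficients
$$(b_n,g_n)(t,x)=(b,g)\big(t,x(\cdot\wedge[t]_n)\big).$$
Here $[t]_n$ is the last point of $s+n^{-1}\mathbb N_0$ strictly before $t$.

*Step 1: boundedness in probability.* Fix $R\ge c>0$. Let $F=\{\|\xi\|_s\le c\}$ and $\tau=T\wedge\inf\{t\ge s:|X^n(t)|>R\}$. Let $u_j$ be the $L^2$ norm of $1_F(1+\|X^n\|_{\theta_j\wedge\tau})$, which is finite by (C). Doob's inequality gives
$$u_{j+1}\le u_j+\big(\tfrac1{100}+\tfrac2{10}\big)u_{j+1}.$$
Thus $u_j\le2^j(1+c)$, and
$$\mathbb P(\|X^n\|_T>R)\le\mathbb P(F^c)+\mathbb P(\theta_j<T)+4^j(1+c)^2R^{-2}.$$
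So $\|X^n\|_T$ is bounded in probability.

*Step 2: a lift to continuous paths.* Put
$$A(t)=t+\sum_{l\ge1}2^{-l}\frac{N((s,t]\times E_l)}{1+N((s,T]\times E_l)},\qquad t\in[s,T].$$
This function of $\omega$ is strictly increasing and càdlàg in $t$, and it jumps at every atom of $N$. It need not be adapted.

Let $C=C([s,T+1];\mathbb R^d)$. Suppose $x$ is càdlàg on $[s,T]$ and jumps only where $A$ does. Define $\Lambda x$ to interpolate affinely from $x(t-)$ to $x(t)$ on each interval $[A(t-),A(t)]$, with $\Lambda x(s)=x(s)$, and to be constant after $A(T)$. Since $x$ is càdlàg, $\Lambda x\in C$.

The map $\Lambda$ is a linear isometry for the uniform norms, and $(\Lambda x)\circ A=x$. The generalized inverse of $A$ is 1-Lipschitz, so $\Lambda$ does not increase the modulus of continuity of a continuous path.

*Step 3: the variables $\Lambda X^n$ are tight in $C$.* On $[s,T]$ write
$$X^n=U^{n,l}+\int_s^\cdot\!\!\int_{E_l}\gamma_n\,dN+\int_s^\cdot\!\!\int_{E\setminus E_l}\gamma_n\,d\tilde N,$$
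where $U^{n,l}$ is a continuous semimartingale.

On $\{\|X^n\|_T\le R\}$, the drift and bracket of $U^{n,l}$ have densities bounded by $c_{R,l}(1+k(t))$, uniformly in $n$. Apply the Dambis–Dubins–Schwarz theorem to each coordinate. It shows that $(U^{n,l})_n$ is tight, and hence so is its lift.

The second term is piecewise constant, and its jumps are jumps of $X^n$. Its lift therefore has Lipschitz constant at most $2^{l+1}\|X^n\|_T(1+N((s,T]\times E_l))$. These lifts are tight for each $l$.

By (T), (C), dominated convergence, Step 1 and (3.1), the supremum of the third term tends to zero in probability as $l\to\infty$, uniformly in $n$. This proves tightness. Here and below, suprema over $D$ are measurable for the completed σ-fields, by the measurable projection theorem.

*Step 4: the extension.* Along a subsequence, the laws of $(\omega,\Lambda X^n)$ converge on test functions to a probability $\hat{\mathbb P}$ on $\Omega\times C$. Define $X(\omega,f)$ to be $\xi$ before $s$ and $f\circ A$ on $[s,T]$. Then $X(\omega,\Lambda X^n)=X^n$, and $f\mapsto X(\omega,f)$ is continuous for the uniform norm.

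Use the usual augmentation of the filtration $\mathcal F_t\vee\sigma(X(r):s\le r\le t)$. Let $U\in L^\infty(\mathcal F)$, $F\in\mathcal F_t$ and $r_1,\dots,r_q\in[s,t]$, and let $h$ be bounded and continuous. Then
$$(U-\mathbb E[U\mid\mathcal F_t])\,1_F\,h(X(r_1),\dots,X(r_q))$$
is a test function. Its integral vanishes for each $n$, and hence in the limit. This proves (2.1) before augmentation. Backward martingale convergence gives it after augmentation.

*Step 5: the equation.* If $x_n\to x$ uniformly, then $\|x_n(\cdot\wedge[t]_n)-x\|_{t-}\to0$ for every $t>s$. By (C), for each $\omega$,
$$\int_s^T\big(|b_n-b|+\|g_n-g\|^2\big)(t,X(\omega,f))\,dt\longrightarrow0$$
uniformly for $f$ in compact sets. By tightness and (3.1), $X^n$ satisfies $(S)$ up to an error that tends to zero in probability.

Fix $t$. By (C), the following are test functions:
$$\Phi_p=1\wedge\Big|X(t)-\xi(s)-\int_s^tb(r,X)dr-\int_s^t\Pi_pg(\cdot,X)\,dW\Big|,$$
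$$\Delta_p=1\wedge\|(1-\Pi_p)g(\cdot,X)\|_2.$$
Apply (3.1) to the $n$-th process and let $n\to\infty$. This gives $\hat{\mathbb E}\Phi_p\le3(\hat{\mathbb E}\Delta_p)^{1/4}$. The right side tends to zero as $p\to\infty$, so $X$ is a solution by (3.2). Finally, $\Psi(X)$ is a test function. ∎

**Lemma B (copies).** *Let $X$ be a solution from $(s,\xi)$, and let $Q$ be its conditional law given $\mathcal F$. Every extension $\Omega'$ has a further extension carrying a solution from $(s,\xi)$ whose conditional law given $\mathcal F'$ is $Q$.*

**Proof.** This is the Yamada–Watanabe construction. Give $\Omega'\times D$ the measure $\mathbb P'(d\omega')Q(\omega',dx)$ and the usual augmentation of $\mathcal F'_t\vee\sigma(x(r):s\le r\le t)$. By (2.2), $Q(\cdot,F)$ is $\mathcal F_t$-measurable for $F\in\sigma(x(r):s\le r\le t)$. So this space is an extension of $\Omega'$. The pairs $(\omega,x)$ and $(\omega,X)$ have the same law, so $x$ is a solution. ∎

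## 4. Proof of Theorem 1

### An order on coefficients

Let $\mathcal A$ be the set of $(v,a,\Sigma,\Gamma)\in[0,\infty)\times\mathbb R\times H$ such that $v+\Gamma\ge0$ $\nu$-a.e. and
$$v=0\quad\Longrightarrow\quad\Sigma=0\ \text{ and }\ \int\Gamma\,d\nu\le a.$$
This set is closed under addition. For $J,\bar J\in(\mathbb R\times\mathbb R\times H)^d$, write $J\preceq\bar J$ if every component of $\bar J-J$ lies in $\mathcal A$. This relation is transitive.

Put $J(t,x)=(x(t-),b(t,x),g(t,x))$, and define $\bar J$ likewise. For $x\le\bar x$, conditions (K1)–(K3) say exactly that $J(t,x)\preceq\bar J(t,\bar x)$.

Let $Y$ be $s$-adapted with $dY=\beta\,dt+G\,dW$, where $\int_s^T(|\beta|+\|G\|^2)dt<\infty$ a.s. Put $J_Y(t)=(Y(t-),\beta(t),G(t))$. Call $Y$ a *subsolution* of $(S)$ if $J_Y(t)\preceq J(t,Y)$ for a.e. $(t,\omega)$ with $t>s$. Solutions are subsolutions.

For $\phi\in C^2(\mathbb R)$ with bounded $\phi'$ and $\phi''$, let
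$$\mathcal L\phi(v,a,\Sigma,\Gamma)=a\phi'(v)+\tfrac12|\Sigma|^2\phi''(v)+\int\big[\phi(v+\Gamma)-\phi(v)-\phi'(v)\Gamma\big]d\nu.$$
For a scalar process $Z$ of the above form, Itô's formula shows that $\phi(Z)-\phi(Z(s))-\int_s^\cdot\mathcal L\phi(J_Z)dt$ is a local martingale. Fix one such function $\phi_0\ge0$ that is nonincreasing and vanishes exactly on $[0,\infty)$.

### From (K) to adapted processes

The exceptional set in (K) depends on the paths, and $D$ is not separable in the uniform norm. We therefore cannot substitute a solution into (K) directly.

**Lemma C.** *Assume (K). If $Y\le\bar Y$ are $s$-adapted on an extension, then $J(t,Y)\preceq\bar J(t,\bar Y)$ for a.e. $(t,\omega)$ with $t>s$.*

**Proof.** First let $\eta\le\bar\eta$ be $\hat{\mathcal F}_q$-measurable paths. By (2.2), their conditional law given $\mathcal F$ is an $\mathcal F_q$-measurable kernel on the standard Borel space of ordered pairs.

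By the randomization lemma [Ka, Lemma 3.22], this kernel is the law of $\chi(\omega,u)$, where $u$ is uniform on $[0,1]$ and $\chi$ is $\mathcal F_q\otimes\mathcal B([0,1])$-measurable. Apply (K) to $\chi(\cdot,u)$ for each $u$, and integrate in $u$. This gives $J(t,\eta)\preceq\bar J(t,\bar\eta)$ a.e. on $\{t>q\}$.

For rational $q\in(s,T)$, put $Y^q=Y(\cdot\wedge q)$ and $\bar Y^q=\bar Y(\cdot\wedge q)$. Obtain $\bar Y^{q,i}$ from $\bar Y^q$ by replacing its $i$-th coordinate on $[q,T]$ by $Y^i(q)$. Both $\bar Y^q$ and $\bar Y^{q,i}$ dominate $Y^q$. So, outside one null set of $(t,\omega)$,
$$J(t,Y^q)\preceq\bar J(t,\bar Y^q),\qquad J(t,Y^q)\preceq\bar J(t,\bar Y^{q,i})$$
for all $i$ and all rational $q\in(s,t)$.

Let $q\uparrow t$. Then $Y^q\to Y$ and $\bar Y^q\to\bar Y$ for $\|\cdot\|_{t-}$, so the first relation and (C) give (K1).

If $Y^i(t-)=\bar Y^i(t-)$, then also $\|\bar Y^{q,i}-\bar Y\|_{t-}\to0$. The $i$-th coordinates of $Y^q$ and $\bar Y^{q,i}$ agree at $t-$. Hence the second relation gives (K2) by continuity and (K3) by Fatou's lemma. ∎

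### Sufficiency

We modify the upper equation wherever it would fall below the lower process. The same device is familiar from constructions of nonnegative solutions, as in [FL].

**Proposition D.** *Assume (K). Let $Y$ be a subsolution of $(S)$ on an extension, with $Y\le\bar\xi$ up to time $s$. Then a further extension carries a solution $\bar X\ge Y$ of $(\bar S)$ from $(s,\bar\xi)$.*

**Proof.** For $t>s$, consider the random coefficients $(\bar b,\bar g)(t,x\vee Y)$. They satisfy (C), with $k$ replaced by $k(t)(1+\|Y\|_{t-})^2$. They inherit (T) or (O), because $x\mapsto x\vee Y$ is 1-Lipschitz and preserves bounded sets. Apply Proposition A on the space carrying $Y$. It gives a solution from $(s,\bar\xi)$ of
$$d\bar X=\bar b(t,\bar X\vee Y)dt+\bar g(t,\bar X\vee Y)dW.$$
By Lemma C,
$$J_Y(t)\preceq J(t,Y)\preceq\bar J(t,\bar X\vee Y)\quad\text{a.e.}$$

Fix $i$, put $Z=\bar X^i-Y^i$, and write $J_Z=(v,a,\Sigma,\Gamma)$. The last display says that $(v^+,a,\Sigma,\Gamma)\in\mathcal A$ a.e.

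If $v>0$, then $v+\Gamma\ge0$, so $\mathcal L\phi_0(J_Z)=0$. If $v\le0$, then $\Sigma=0$, $\Gamma\ge0$ and $\int\Gamma d\nu\le a$. In that case
$$\mathcal L\phi_0(J_Z)=\Big(a-\int\Gamma\,d\nu\Big)\phi_0'(v)+\int[\phi_0(v+\Gamma)-\phi_0(v)]d\nu\le0.$$

Thus $\phi_0(Z)$ is a nonnegative local supermartingale starting from zero, and it vanishes identically. Hence $\bar X\ge Y$, and $\bar X$ solves $(\bar S)$. ∎

This proves (a)⇒(c). Proposition A gives (c)⇒(b).

### Necessity

**Lemma E.** *Let $Z\ge0$ satisfy $dZ=a\,dt+G\,dW$ on $[s,T]$. Suppose that $a_0$ and $G_0=(\Sigma_0,\Gamma_0)$ are $\hat{\mathcal F}_s$-measurable and that, a.s.,*
$$\lim_{h\downarrow0}\frac1h\int_s^{s+h}\big(|a(t)-a_0|+\|G(t)-G_0\|^2\big)dt=0.\tag{4.1}$$
*Then $(Z(s),a_0,G_0)\in\mathcal A$ a.s.*

**Proof.** For $\phi$ as above, put $\ell=\mathcal L\phi(Z(s),a_0,G_0)$ and $V(t)=\int_s^t\mathcal L\phi(J_Z)dr$. The function $v\mapsto\mathcal L\phi(v,a_0,G_0)$ is continuous, and
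$$|\mathcal L\phi(v,a,G)-\mathcal L\phi(v,a_0,G_0)|\le c_\phi\big(|a-a_0|+\|G-G_0\|(\|G\|+\|G_0\|)\big).$$
So (4.1) and right-continuity of $Z$ give $V(s+h)/h\to\ell$ a.s.

We claim that the event
$$F=\Big\{\phi(Z(s))=\inf_{[0,\infty)}\phi,\ \ \ell<0\Big\}\in\hat{\mathcal F}_s$$
is null. Let $\tau=T\wedge\inf\{t>s:V(t)>\ell(t-s)/2\}$, so that $\tau>s$ on $F$. The local martingale $M=\phi(Z)-\phi(Z(s))-V$ satisfies
$$1_FM(t\wedge\tau)\ge1_F\,|\ell|\,(t\wedge\tau-s)/2.$$
A nonnegative local martingale starting from zero vanishes. This proves the claim.

Taking $\phi=-\phi_0$ gives $\int\phi_0(Z(s)+\Gamma_0)d\nu\le0$, that is, $Z(s)+\Gamma_0\ge0$ $\nu$-a.e.

Next take $\phi_n(v)=(1-e^{-nv})/n$ for $v\ge0$, extended to $\mathbb R$ with bounded first and second derivatives. On $\{Z(s)=0\}$ the claim gives
$$\frac n2|\Sigma_0|^2+\int(\Gamma_0-\phi_n(\Gamma_0))d\nu\le a_0.$$
The integrand is nonnegative and increases to $\Gamma_0$. Letting $n\to\infty$ yields $\Sigma_0=0$ and $\int\Gamma_0d\nu\le a_0$. ∎

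**Proof of (b)⇒(a).** Fix $\mathcal F_{s_0}$-measurable paths $\xi\le\bar\xi$. Put
$$w_n(t)=\sup_{\|y-\xi\|_{t-}\le1/n}\big(|b(t,y)-b(t,\xi)|+\|g(t,y)-g(t,\xi)\|^2\big),$$
and define $\bar w_n$ likewise from $\bar b,\bar g,\bar\xi$. By (C), these functions are integrable in $t$ and decrease to zero pointwise.

By Lebesgue's differentiation theorem and Fubini's theorem, a.e. $s\in(s_0,T)$ is almost surely all of the following:

* a continuity point of $\xi$ and $\bar\xi$;
* a Lebesgue point of $b(\cdot,\xi)$, $\bar b(\cdot,\bar\xi)$ and every $w_n$ and $\bar w_n$;
* an $L^2$-Lebesgue point of $g(\cdot,\xi)$ and $\bar g(\cdot,\bar\xi)$.

Fix such an $s$, and take ordered solutions $X,\bar X$ from $(s,\xi)$ and $(s,\bar\xi)$. By right-continuity, $\|X-\xi\|_{s+h}\to0$ as $h\downarrow0$. So for every $n$, a.s.,
$$\limsup_{h\downarrow0}\frac1h\int_s^{s+h}\big(|b(t,X)-b(s,\xi)|+\|g(t,X)-g(s,\xi)\|^2\big)dt\le2w_n(s).$$
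The limit is therefore zero, and the same holds for $\bar X$. Lemma E, applied to each $\bar X^i-X^i$, gives $J(s,\xi)\preceq\bar J(s,\bar\xi)$ a.s. This is (K). ∎

### Order preservation

Applying Proposition A twice gives solutions of both equations on a common extension. Hence (d)⇒(b).

Assume (a), and suppose that $(\bar S)$ is pathwise unique. Let $X,\bar X$ be solutions from ordered data on a common extension. By (c), a further extension carries a solution $\bar X'\ge X$ from $(s,\bar\xi)$. Uniqueness gives $\bar X'=\bar X$, which proves (d).

If instead $(S)$ is pathwise unique, apply this argument to the equations for $-\bar X$ and $-X$. This reflected pair satisfies (K) whenever the original pair does.

Finally, order preservation of $(S,S)$ with $\xi=\bar\xi$ implies pathwise uniqueness. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

In dimension one, the classical argument shows that the maximum of two solutions is a solution [LG]. This fails for systems and for equations with memory. The maximum is still a subsolution, and by Proposition D that is enough.

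**Lemma F.** *Under the hypotheses of Theorem 2, let $X,X'$ be solutions from $(s,\xi)$ on one extension. Then $Y=X\vee X'$ is a subsolution.*

**Proof.** Fix $i$, put $Z=X'^i-X^i$, and write $J_Z=(v,a,\Sigma,\Gamma)$. Choose Yamada–Watanabe functions $\psi_n\in C^2$ that vanish on $(-\infty,0]$ and satisfy
$$\operatorname{supp}\psi_n''\subset(0,1/n),\qquad0\le\psi_n''\le1/\rho,\qquad\int\psi_n''=1.$$
Then $\psi_n(v)\to v^+$, $\psi_n'(v)\to1_{\{v>0\}}$ and $0\le\psi_n'\le1$.

Put $\Theta_n=\psi_n(v+\Gamma)-\psi_n(v)-\psi_n'(v)\Gamma$. We always have $0\le\Theta_n\le|\Gamma|$. If $0<|\Gamma|\le|v|/2$, Taylor's formula and $\psi_n''(u)\le1/|u|$ give $\Theta_n\le\Gamma^2/|v|$. Hence
$$0\le\Theta_n\le\frac{3\Gamma^2}{|v|+|\Gamma|},\qquad\Theta_n\to\Theta:=(v+\Gamma)^+-v^+-1_{\{v>0\}}\Gamma.$$
On $\{\|X\|_T\vee\|X'\|_T\le R\}$ we also have $\psi_n''(v)|\Sigma|^2\le k_R1_{\{0<v<1/n\}}$.

By (YW), dominated convergence and (3.1), we may pass to the limit in Itô's formula for $\psi_n(Z)$. We obtain
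$$dZ^+=1_{\{v>0\}}dZ+\int_E\Theta\,\tilde N(dt,dz)+\Big(\int_E\Theta\,d\nu\Big)dt.$$

At a given $(t,\omega)$, let $U$ be the path $X'$ if $v>0$, and $X$ otherwise. Then $U\le Y$ and $U^i(t-)=Y^i(t-)$. Since $Y^i=X^i+Z^+$, the $i$-th component of $J(t,Y)-J_Y(t)$ is
$$\Big(0,\ \ b^i(Y)-b^i(U)-\int\Theta\,d\nu,\ \ \sigma^i(Y)-\sigma^i(U),\ \ \gamma^i(Y)-\gamma^i(U)-\Theta\Big),$$
where we suppress the argument $t$.

Apply Lemma C to $X\le Y$ and to $X'\le Y$. By (K1),
$$Y^i(t-)+\gamma^i(U)+\Theta=\max\big\{X^i(t-)+\gamma^i(X),\ X'^i(t-)+\gamma^i(X')\big\}\le Y^i(t-)+\gamma^i(Y).$$
So the fourth entry is nonnegative. The third entry vanishes by (K2). By (K3), the integral of the fourth entry is at most the second. The component therefore lies in $\mathcal A$. ∎

**Proof of Theorem 2.** (i) Let
$$\Psi(x)=\sum_{i=1}^d\Big(\arctan x^i(T)+\int_s^T\arctan x^i(t)\,dt\Big).$$
Among càdlàg paths that agree up to time $s$, the relations $x\le y$ and $x\ne y$ imply $\Psi(x)<\Psi(y)$. By Proposition A, some solution $X^*$ maximizes $\mathbb E\Psi$ among all solutions from $(s,\xi)$. Let $Q$ be its conditional law given $\mathcal F$.

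Let $X$ be any solution from $(s,\xi)$. Lemma B adjoins to its space a solution $\tilde X$ with conditional law $Q$, so $\tilde X$ is also a maximizer. By Lemma F and Proposition D, a further extension carries a solution $X''\ge X\vee\tilde X$ from $(s,\xi)$. Maximality forces $X''=\tilde X$. Therefore
$$X\le\tilde X\quad\text{a.s.}\tag{5.1}$$

Take $X=X^*$ in (5.1). Both sides have the same value of $\mathbb E\Psi$, so $X^*=\tilde X$. Given $\mathcal F$, these two variables are independent with common law $Q$. Hence $Q$ is a.s. a point mass, say at $X_{\max}(\omega)$.

By (2.2), $X_{\max}$ is $s$-adapted on $\Omega$, so it is a strong solution. Now (5.1) says that every solution lies below $X_{\max}$. Reflection gives $X_{\min}$.

(ii) By Theorem 1(c), a solution of $(S')$ from $(s,\xi')$ lies below some solution of $(S)$ from $(s,\xi)$, and hence below $X_{\max}$. Taking $S'=S$ shows that $X_{\max}$ is increasing in $\xi$. Reflection gives the same for $X_{\min}$.

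(iii) Under uniqueness in law, $\mathbb E\Psi(X_{\min})=\mathbb E\Psi(X_{\max})$. So $X_{\min}=X_{\max}$, and pathwise uniqueness follows from (i). Conversely, under pathwise uniqueness every solution equals $X_{\max}$, so the law is unique. The equivalence with order preservation is in Theorem 1. ∎

## 6. Consequences and sharpness

### The equations of Huang and Wang

Write $x_t(\theta)=x(t+\theta)$ for $\theta\in[-r_0,0]$. Let $x_{t-}$ be the same segment with its value at $0$ replaced by $x(t-)$. The paper [HW] compares two equations of the form
$$dX=b(t,X_t)dt+\sigma(t,X_t)dB+\int_E\gamma(t,X_{t-},z)N(dt,dz).\tag{6.1}$$
Its hypothesis (A1) is a bound of type (O), with $\gamma$ measured in both $L^1(\nu)$ and $L^2(\nu)$. Its hypothesis (A2) bounds the coefficients at the zero segment. As is implicit there, we take the jump coefficients to be predictable, with $\int_0^T\!\int_E|\gamma(t,0,z)|\,\nu(dz)dt<\infty$.

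**Corollary 3.** *Two such equations are order-preserving in the sense of [HW] if and only if the following holds. For all $s<T$ and all $\mathcal F_s$-measurable paths $\xi\le\bar\xi$, for a.e. $(t,\omega)$ with $t>s$ and every $i$:*

1. *$b^i(t,\xi_t)\le\bar b^i(t,\bar\xi_t)$ if $\xi^i(t)=\bar\xi^i(t)$;*
2. *$\sigma^i(t,\xi_t)=\bar\sigma^i(t,\bar\xi_t)$ if $\xi^i(t)=\bar\xi^i(t)$;*
3. *$\xi^i(t)+\gamma^i(t,\xi_t,\cdot)\le\bar\xi^i(t)+\bar\gamma^i(t,\bar\xi_t,\cdot)$ $\nu$-a.e.*

**Proof.** We have $x_t=x_{t-}$ except at countably many times. So (6.1) has the form $(S)$, with drift $b(t,x_{t-})+\int\gamma(t,x_{t-},z)\nu(dz)$. After a change on a null set of $(t,\omega)$, conditions (C) and (O) hold. The compensators cancel in (K3), so (K) is the stated condition.

Solutions are strong and unique by Proposition A. Thus order preservation in the sense of [HW] is property (d) for every $T$, and Theorem 1 applies. ∎

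Theorem 1.1 of [HW] assumes conditions 1–3 at every time and for every ordered pair of segments. In that form they are not necessary, as the following example shows.

Take $d=1$, $r_0=2$ and $j(\xi)=\xi(-1)-\xi((-1)-)$, and consider
$$dX=-j(X_t)dt+j(X_t)dB.$$
The coefficients are autonomous and Lipschitz in the uniform norm. Along any path they vanish except at countably many times. Solutions are therefore constant after the initial time, and order is preserved. Yet conditions 1 and 2 fail for the segments $0\le1_{[-1,-1/2)}$.

The example also shows that uniform-norm continuity of $\sigma$ does not suffice for Theorem 1.2(II) in the arXiv version of [HW].

### Drifts with no modulus of continuity

**Corollary 4.** *Let $g^i(t,x)=g_i(x^i(t-))$, where each $g_i=(\sigma_i,\gamma_i):\mathbb R\to H$ is $\frac12$-Hölder. Suppose that $v\mapsto v+\gamma_i(v,z)$ is nondecreasing and that $\sigma\sigma^\top\ge c\,\mathrm{Id}$ for some $c>0$. Let $b$ be deterministic, bounded, measurable, and continuous in $x$ for $\|\cdot\|_{t-}$.*

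*Then $(S,S)$ is order-preserving if and only if, for all $x\le y$ and all $i$,*
$$b^i(t,x)\le b^i(t,y)\quad\text{for a.e. }t\text{ such that }x^i(t-)=y^i(t-).$$
*In that case $(S)$ has a pathwise unique strong solution from every datum.*

**Proof.** Conditions (C), (T) and (YW) hold, and the displayed condition is cooperativity. It is necessary by Theorem 1. By Theorem 2, it remains only to prove uniqueness in law.

The equation with $b=0$ is cooperative. For it, each coordinate of $X_{\max}-X_{\min}$ is a nonnegative local martingale starting from zero. So it is pathwise unique on every stochastic basis. By the Yamada–Watanabe theorem [BLP2, Ku], the initial law determines the joint law of its solution and its driving noise.

Now let $X$ solve $(S)$. The process $\vartheta=\sigma^\top(\sigma\sigma^\top)^{-1}b$, evaluated along $X$, is bounded. By Girsanov's theorem, under an equivalent measure $\tilde{\mathbb P}$ the process $X$ solves the driftless equation driven by $\tilde B=B+\int_s^\cdot\vartheta\,dt$ and $N$, with the same initial law. The density
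$$\frac{d\mathbb P}{d\tilde{\mathbb P}}=\exp\Big(\int_s^T\vartheta\,d\tilde B-\frac12\int_s^T|\vartheta|^2dt\Big)$$
is a functional of $(X,\tilde B)$. Hence the law of $X$ under $\mathbb P$ is determined. ∎

### Hypotheses that cannot be dropped

* **Uniqueness in Theorem 1(d).** The equation $\dot x=\sqrt{|x|}$ is cooperative but not order-preserving.
* **Continuity in the path.** The equations $dX=1_{\{X=0\}}dt+dB$ and $d\bar X=dB$ have the same solutions, so the pair is order-preserving. But (K3) fails at all times along the zero path.
* **Condition (YW) in Theorem 2.** Barlow [Ba] constructs continuous $\sigma$, bounded above and away from zero, for which $dX=\sigma(X)dB$ is not pathwise unique. This equation is cooperative and unique in law.
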